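# The largest stable step of high-order algorithms for integrating Newton's motion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the time step can be for an algorithm that has order $p$ and, like the Verlet algorithm, evaluates the force once per step. Let $H_p$ be the supremum of the stable range of $\omega h$ on the harmonic oscillator, taken over all explicit linear multistep methods of order $p$ with any number of steps. We characterize $H_p$ exactly by the positivity of a Hankel matrix and prove that

$$H_p=\frac4p\bigl(\log p-\log\log p+\log\log\log p+O(1)\bigr).$$

For even $p$, the supremum is approached by time-reversible methods with at most $p+2$ steps, built from two Gauss quadratures. At order 12 their stable step is nearly four times that of the Quinlan–Tremaine formula. We also show that implicit stages, or any fixed number of additional force evaluations, cannot improve the rate $(\log p)/p$.

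## 1 Introduction

Brzostowski, Dudek, Grabiec and Nadzieja [1] integrate Newton's equations by means of polynomials in a formal parameter $\lambda$. Their aim is to exceed the accuracy of the Verlet algorithm [2] at about the same cost, and they name time reversibility as a further concern. Their evidence is numerical. Higher degrees in $\lambda$ require derivatives of the force, and for the Lennard-Jones fluid they use only the first degree, which they identify with the velocity Verlet algorithm.

High order, reversibility and one force evaluation per step are combined in the symmetric multistep methods of Lambert and Watson [3] and Quinlan and Tremaine [4]. Hairer and Lubich [6] proved long-time energy conservation for such methods. Their weakness is the step size. On $x''=-\omega^2x$ the Verlet algorithm is stable for $(\omega h)^2<4$. For the Quinlan–Tremaine formulas of orders 8, 10 and 12 the limits are $0.52$, $0.17$ and $0.046$. Fukushima and Quinlan searched numerically for better formulas, and Quinlan lists one of order 8 with the limit $0.73$; see [5].

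The known barriers do not say how fast this limit must fall with the order. Dahlquist [7] showed that unconditional stability restricts a linear multistep method to order two, and Hairer [8] extended this to multistage methods. For first-order equations, Dekker [9] and Jeltsch and Nevanlinna [10] bounded the stability interval on the imaginary axis by constants that do not tend to zero with the order. We know of no earlier determination of the rate.

Below we construct an algorithm of any even order and prove that its stable step is optimal. We then discuss its accuracy, nonlinear forces and methods with several force evaluations. The use of a square root with positive real part goes back to Dahlquist [7]. The tools from moment problems and orthogonal polynomials are classical [11, 12].

## 2 Description of the algorithm

We approximate $x''=f(x)$ by

$$\sum_{j=0}^k\alpha_jx_{n+j}=h^2\sum_{j=0}^k\beta_jf(x_{n+j}),\qquad \alpha_k\ne0,\tag{1}$$

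with real coefficients. Put $\rho(\zeta)=\sum\alpha_j\zeta^j$, $\sigma(\zeta)=\sum\beta_j\zeta^j$ and $F=\sigma/\rho$.

The method is *explicit* if $\beta_k=0$, and it then needs one force evaluation per step. It is *symmetric*, that is time-reversible, if $\alpha_j=\alpha_{k-j}$ and $\beta_j=\beta_{k-j}$. It has *order $p$*, meaning at least $p$, if $\sigma(1)\neq0$ and

$$F(e^z)=z^{-2}+O(z^{p-2}),\qquad z\to0.\tag{2}$$

It is *stable up to $H$* if $\rho+\theta^2\sigma$ has no root in $|\zeta|>1$ for any $\theta=\omega h\in(0,H)$. We define $H_p$ as the supremum of such $H$ over all explicit methods of order $p$, symmetric or not, with any $k$.

The letters $C,c$ denote positive absolute constants, and $\asymp$ means equality up to such factors.

### 2.1 The moments

We use the variable

$$v=\frac{\zeta+1}{\zeta-1},\qquad z=\log\zeta=\log\frac{v+1}{v-1}.$$

The region $|\zeta|>1$ becomes $\operatorname{Re}v>0$, and $\zeta=\infty$ becomes $v=1$. For an exact method, $1+H^2F$ would be the square of

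$$g(v)=\frac Hz\sqrt{1+\frac{z^2}{H^2}} .$$

Define numbers $\mu_j=\mu_j(H)$ by the expansion at $v=\infty$,

$$S(v):=\frac{v-g(v)}{v^2-1}=\sum_{j\ge0}(-1)^j\mu_{2j}v^{-2j-1},\qquad \mu_{2j+1}=0,\tag{3}$$

and put $A_r(H)=(\mu_{2i+2j})_{i,j=0}^r$. Each $\mu_j$ is a Laurent polynomial in $H$. The first ones are

$$\mu_0=1-\frac H2,\qquad \mu_2=\frac H3-1+\frac1H,\qquad \mu_4=1-\frac{13H}{45}-\frac4{3H}+\frac1{H^3},$$

$$\mu_6=\frac{251H}{945}-1+\frac{23}{15H}-\frac2{H^3}+\frac2{H^5},$$

$$\mu_8=1-\frac{3551H}{14175}-\frac{176}{105H}+\frac{44}{15H^3}-\frac{16}{3H^5}+\frac5{H^7}.$$

Let $0<H<2$ and $V=\cot(H/2)$. The variable $z$ maps the complement of $[-1,1]$ onto the strip $|\operatorname{Im}z|<\pi$. Hence $g$ and $S$ are odd and holomorphic outside the cross $K=[-1,1]\cup[-iV,iV]$. For $P(y)$ holomorphic near $-iK$, define

$$L[P]=\frac1{2\pi i}\oint P(-iv)S(v)\,dv,$$

with the contour surrounding $K$. Then $L[y^j]=\mu_j$, and $S(v)=L[(v-iy)^{-1}]$ for $v\notin K$.

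**Lemma 1.** *Put $\vartheta=2\operatorname{arccot}|y|$, $\ell=\log\frac{1+t}{1-t}$, and*

$$w(y)=\sqrt{1-H^2/\vartheta^2},\qquad \gamma(t)=\operatorname{Im}\sqrt{1+H^2/(\ell-i\pi)^2}.$$

*Then $\gamma\asymp H^2\ell(1+\ell)^{-4}$ for $0<t<1$, and*

$$\pi L[P]=\int_{-V}^V\frac{P(y)w(y)}{1+y^2}\,dy-\int_0^1\frac{\bigl(P(it)+P(-it)\bigr)\gamma(t)}{1-t^2}\,dt.\tag{4}$$

*Proof.* For $\operatorname{Re}v>0$, $g$ is the principal value of $\sqrt{1+H^2/z^2}$. Its limits at $v=iy$, $|y|<V$, from the right and from the left are therefore $\pm w(y)$. The corresponding jump of $S$ is $2w/(1+y^2)$.

At $v=t\pm i0$ with $0<t<1$ we have $z=\ell\mp i\pi$. Thus $S(t-i0)-S(t+i0)=-2i\gamma/(1-t^2)$. The segment $(-1,0)$ is handled by oddness.

Near $v=\pm1$ we have $|S|=O\bigl(|v\mp1|^{-1}\log^{-2}|v\mp1|\bigr)$, and elsewhere $S$ is bounded. Collapsing the contour onto $K$ gives (4).

Finally, $\xi=H^2/(\ell-i\pi)^2$ satisfies $|\xi|<1/2$. So $\gamma\asymp\operatorname{Im}\xi=2\pi H^2\ell/(\ell^2+\pi^2)^2$. ∎

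For a real polynomial $q$, write (4) as

$$\pi L[q^2]=I(q)-J(q),$$

where $I$ and $J$ are the two integrals. If $q\neq0$ is odd, then $q(it)^2\le0$, so $L[q^2]>0$. Even and odd polynomials are orthogonal under $L$. Consequently, if $A_r(H)$ is positive definite, then $L[q^2]>0$ for every real $q\ne0$ of degree at most $2r+1$.

### 2.2 The procedure

Let $p=2n$ and $r=\lceil p/4\rceil-1$. Choose $H\in(0,2)$ with $A_r(H)$ positive definite. Since $n-1\le2r+1$, the matrix $(\mu_{i+j})_{i,j=0}^{n-1}$ is positive definite.

(i) If $(\mu_{i+j})_{i,j=0}^{n}$ is not positive definite, increase $\mu_{2n}$ until it is.

(ii) Form the Gauss quadratures $\nu_n$ and $\nu_{n+1}$ of these moments, with $n$ and $n+1$ nodes. They are positive measures on $\mathbb R$, symmetric about $0$, with no common node. Both reproduce $\mu_0,\dots,\mu_{2n-1}$ [11, Ch. 1].

(iii) For $j=n,n+1$ put

$$S_j(v)=\int\frac{d\nu_j(y)}{v-iy},\qquad G_j(v)=v+(1-v^2)S_j(v).$$

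(iv) Write $(G_nG_{n+1}-1)/H^2$ as a function of $\zeta$ in lowest terms, $\sigma/\rho$, and use (1).

**Theorem 1.** *The resulting method is explicit and symmetric, has order $p$, and has at most $p+2$ steps. Apart from the double root $1$, all roots of $\rho$ are simple and have modulus one. For $0<\theta<H$, all roots of $\rho+\theta^2\sigma$ are simple and have modulus one.*

*Proof.* Put $Q=G_nG_{n+1}=1+H^2F$. Since $G_j(1)=1$, we have $F=0$ at $\zeta=\infty$, so the method is explicit.

Moment matching gives $S_j-S=O(v^{-p-1})$, hence $G_j-g=O(v^{1-p})$. Therefore $Q=1+H^2/z^2+O(z^{p-2})$, which is (2). Also $\sigma(1)\ne0$, because $\rho(1)=0$ and $\rho,\sigma$ are coprime.

The function $Q$ has a double pole at $v=\infty$. Its other poles are simple and lie among the $2n+1$ points $iy$ with $y$ a node. One of these points is $0$, where the even function $Q$ cannot have a simple pole. Thus $\deg\rho\le2n+2$, and the roots of $\rho$ other than $1$ are simple conjugate pairs on the unit circle. It follows that $\rho$ is palindromic. Evenness of $Q$ means $F(1/\zeta)=F(\zeta)$, so the method is symmetric.

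For any finite symmetric measure $\nu$ on $\mathbb R$,

$$v+(1-v^2)\int\frac{d\nu(y)}{v-iy}=\bigl(1-\nu(\mathbb R)\bigr)v+\int\frac{v(1+y^2)}{v^2+y^2}\,d\nu(y).\tag{5}$$

Since $1-\mu_0=H/2>0$, this shows that $\operatorname{Re}G_j>0$ for $\operatorname{Re}v>0$. Hence $Q$ is never negative there. By evenness the same holds for $\operatorname{Re}v<0$.

A root of $\rho+\theta^2\sigma$ is a point where $Q=1-H^2/\theta^2<0$, so it lies on the unit circle. A multiple root would be a critical point of $Q$. Near such a point $Q$ would take negative values off the circle, which is impossible. ∎

## 3 Features of the algorithm

### 3.1 The stable step is optimal

**Theorem 2.** *For every $p\ge1$, with $r=\lceil p/4\rceil-1$,*

$$H_p=\sup\{H\in(0,2):A_r(H)\text{ is positive definite}\}.\tag{6}$$

*In particular, for even $p$ every $H<H_p$ is reached by a method of Theorem 1. As $p\to\infty$,*

$$H_p=\frac4p\bigl(\log p-\log\log p+\log\log\log p+O(1)\bigr).\tag{7}$$

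The proof rests on a two-sided comparison of the integrals in (4).

**Lemma 2.** *Let $0<H\le1$, let $d\ge0$ be even, and put $\tau=d/V$. Let $\Lambda$ be the maximum of $J(q)/I(q)$ over nonzero even real polynomials of degree at most $d$. Then*

$$\Lambda\le \frac{CH^2e^{2\tau}}{\log^2(2+\tau)} .$$

*If $2\le\tau\le V^2$, the reverse inequality holds with $c$ in place of $C$.*

*Proof.* As a function of $y\ge0$, $1/\vartheta$ has the derivative $2\vartheta^{-2}\sin^2(\vartheta/2)\in[2/\pi^2,1/2]$. It equals $1/H\asymp V$ at $y=V$. Hence $w(y)\asymp\sqrt{1-y^2/V^2}$.

Up to constants, the weight in $I$ is thus of Bernstein–Szegő type [12], and we factor it accordingly. Put $y=V(\xi+\xi^{-1})/2$, $a=\exp(\operatorname{arsinh}(1/V))$, and

$$\Gamma(\xi)=\xi^{-d}q(y)\,\frac{1-\xi^{-2}}{1+a^{-2}\xi^{-2}} .$$

This function is holomorphic for $|\xi|\ge1$, including $\infty$. At $\xi=e^{i\alpha}$,

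$$|\Gamma|^2=\frac{a^2V^2q(y)^2\sin^2\alpha}{1+y^2},\qquad\text{so}\qquad\int_0^{2\pi}|\Gamma|^2d\alpha\le CV\,I(q).$$

The Cauchy–Schwarz inequality for the Laurent series of $\Gamma$ gives

$$|\Gamma(\xi)|^2\le \frac{CV I(q)}{1-|\xi|^{-2}},\qquad |\xi|>1.$$

Take $\xi=ib$ with $b=\exp(\operatorname{arsinh}(t/V))$ and $0<t<1$, so that $y=it$. We have

$$b^d\le e^{\tau t},\qquad 1-b^{-2}\ge ct/V,\qquad 0<1-a^{-2}b^{-2}\le4/V.$$

Therefore $q(it)^2\le Ce^{2\tau t}I(q)/t$.

Now $J(q)=\int_0^\infty q(it)^2\gamma\,d\ell$ with $t=\tanh(\ell/2)$. Since $\ell/t\le\ell+2$ and $1-t\ge e^{-\ell}$,

$$J(q)\le CH^2e^{2\tau}I(q)\int_0^\infty\frac{\exp(-2\tau e^{-\ell})}{(1+\ell)^3}\,d\ell .$$

The last integral is bounded. For $\tau\ge2$, splitting it at $\ell=\frac12\log\tau$ bounds it by $C(e^{-2\sqrt\tau}+\log^{-2}\tau)$. This proves the upper estimate.

For the lower estimate take the Chebyshev polynomial $q(y)=T_d(y/V)$. Then $I(q)\le\pi$, and

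$$|q(it)|=\cosh\bigl(d\operatorname{arsinh}(t/V)\bigr)\ge\tfrac12e^{\tau t-\tau/(6V^2)}.$$

For $\ell\ge\log2\tau$ we have $1-t\le1/\tau$, so $q(it)^2\ge ce^{2\tau}$. Integrating $\gamma$ over this range gives $J(q)\ge cH^2e^{2\tau}/\log^2\tau$. ∎

*Proof of Theorem 2.* The inequality $\ge$ in (6) follows from Theorem 1. For odd $p$ use the order $p+1$, which has the same $r$.

Conversely, take any explicit method of order $p$ that is stable up to $H$. The function $Q=1+H^2F$ takes no negative value in $\operatorname{Re}v>0$, and $Q(1)=1$. Being an open map, it has no zero or pole there either. So $G=\sqrt Q$ is holomorphic with positive real part in this half-plane. It is real on the positive axis, and $G(1)=1$.

By the Herglotz representation theorem, $G$ equals the right side of (5) for a finite positive symmetric measure $\nu$. Thus

$$\tilde S(v):=\frac{v-G(v)}{v^2-1}=\int\frac{v\,d\nu(y)}{v^2+y^2}.$$

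By (2), $G-g=O(v^{1-p})$ as $v\to+\infty$. Since $p\ge4r+1$, we get $\tilde S-S=O(v^{-4r-2})$.

Let $0\le j\le2r$, and suppose the even moments of $\nu$ below degree $2j$ equal those in (3). Then

$$(-1)^jv^{2j+1}\Bigl(\tilde S(v)-\sum_{i<j}(-1)^i\mu_{2i}v^{-2i-1}\Bigr)=\int\frac{v^2y^{2j}}{v^2+y^2}\,d\nu(y).$$

Monotone convergence as $v\to+\infty$ gives $\int y^{2j}d\nu=\mu_{2j}$. By induction $A_r(H)$ is a Gram matrix, and we have proved:

$$\text{stability up to }H\ \Longrightarrow\ A_r(H)\text{ is positive semidefinite.}\tag{8}$$

In particular $\mu_0\ge0$, so $H\le2$.

The method is also stable up to every $H'<H$. The Laurent polynomial $\det A_r$ is not identically zero, because Lemma 2 makes $A_r$ positive definite for small arguments. Hence $A_r(H')$ is positive definite for all but finitely many $H'<H$. This proves (6).

To prove (7), fix a real number $\kappa$ and put

$$H=\frac4p(\log p-\log\log p+\log\log\log p+\kappa),\qquad d=2r=\frac p2+O(1).$$

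Then $\tau=pH/4+o(1)$, so $H^2e^{2\tau}/\log^2\tau\to16e^{2\kappa}$. By Lemma 2, $\Lambda\asymp e^{2\kappa}$ for large $p$.

For $\kappa=-C$ we get $\Lambda<1$, so $A_r(H)$ is positive definite and $H_p\ge H$. For $\kappa=C$ we get $\Lambda>1$, and (8) gives $H_p\le H$. ∎

The first cases can be evaluated from the moments in Section 2.1. For $p\le4$, formula (6) returns the classical Verlet limit $2$. Next,

$$\det A_1(H)=\frac{3H^5-11H^4+60H^2-135H+90}{90H^3}$$

is positive at $1.17$ and negative at $1.18$. Further, $\det A_2(0.85)\approx0.018$ with positive smaller leading minors, while $\det A_2(0.87)\approx-0.014$. Theorem 1 and (8) give the following comparison.

| Order $p$ | Largest limit of $(\omega h)^2$ tabulated in [5] | Optimal limit $H_p^2$ |
|---|---|---|
| 8 | 0.73 | between 1.36 and 1.40 |
| 10 | 0.17 | between 0.72 and 0.76 |
| 12 | 0.046 | between 0.72 and 0.76 |

Our methods use at most two more steps than the tabulated ones, and the same single force evaluation.

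### 3.2 Accuracy

A high order is of little use if it holds only for extremely small steps. The next estimate is uniform in $p$ and covers half of the interval $(0,H)$.

**Theorem 3.** *Let $p$ be even and sufficiently large, and let $H=4(\log p-\log\log p)/p$. For $0<\theta\le H/2$, the method of Section 2.2 has characteristic roots $e^{\pm i\varphi}$ with*

$$|\varphi/\theta-1|\le Cp\,(\theta/H)^p .$$

*Proof.* Here $H^2e^{p/V}\le C$. Lemma 2, with $d$ the even one of $n+1$ and $n+2$, gives $\Lambda\to0$. So the procedure applies, and $\mu_{2n}$ is unchanged in step (i).

We first show that all nodes lie in $(-V,V)$. Let $y_0>0$ be a node of $\nu_j$, and let $q$ be its node polynomial divided by $y^2-y_0^2$. The quadrature is exact for $(1-y^2/V^2)q^2$. Hence $L[(1-y^2/V^2)q^2]$ has the sign of $V^2-y_0^2$.

If $q$ is odd, this value is positive by (4). If $q$ is even, put $\tilde q=(1-y^2/V^2)q$. By (4), the value is at least $(I(\tilde q)-J(\tilde q))/\pi$, which is positive because $\Lambda<1$. Thus $y_0<V$.

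Now let $0<\varphi\le3H/4$ and $Y=\cot(\varphi/2)$, so that $Y/V\ge H/\varphi\ge4/3$. The functions

$$\frac1{Y-y}\qquad\text{and}\qquad\frac{T_p(y/V)}{(Y-y)\,T_p(Y/V)}$$

differ by a polynomial of degree $p-1$, on which $L$ and $\nu_j$ agree.

On $[-V,V]$ we have $|T_p(y/V)|\le1$, and the measures involved have mass at most one. The second integral in (4) contributes a factor at most $CH^2e^{p/V}\le C$. Since $|Y-y|\ge Y/4$ on $-iK$ and $T_p(Y/V)\ge(Y/V)^p$,

$$|S_j(iY)-S(iY)|\le CY^{-1}(\varphi/H)^p .$$

We also have $Y\le2/\varphi$ and $|g(iY)|\asymp H/\varphi$. Hence $G_j(iY)=g(iY)(1+O(\delta))$ with $\delta=p(\varphi/H)^p$. It follows that

$$\bigl(-F(e^{i\varphi})\bigr)^{-1/2}=\varphi\,(1+O(\delta)).$$

The left side is real and continuous, so it takes every value $\theta\in(0,H/2]$. For large $p$ the corresponding $\varphi$ is at most $(1+1/p)\theta$. Thus $\delta\le ep(\theta/H)^p$. ∎

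With $\theta=H/2$, a relative frequency error $\varepsilon$ therefore costs

$$O\!\left(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)$$

force evaluations per period, apart from the start. The Verlet algorithm needs a number of order $\varepsilon^{-1/2}$.

### 3.3 Nonlinear forces and continuous time

The algorithm of [1] returns a function of continuous time. Ours does so without further force evaluations. On $[t_n,t_{n+1}]$, where $t_n=nh$, let $X$ be the polynomial with end values $x_n,x_{n+1}$ whose second derivative interpolates the stored forces at $p$ consecutive grid points including $t_n$.

**Corollary.** *Fix a method of Theorem 1. Let $f$ be smooth near a solution $x(t)$, $0\le t\le T$, and let the starting errors be $O(h^{p+1})$. Then $|X-x|+|X'-x'|=O(h^p)$ uniformly on $[0,T]$.*

*Proof.* We use the classical convergence argument [13]. Put $e_n=x_n-x(t_n)$ and $d_n=(e_{n+1}-e_n)/h$. The $d_n$ satisfy a recurrence with characteristic polynomial $\rho(\zeta)/(\zeta-1)$, whose roots are simple and of modulus one. Hence

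$$|d_n|=O\Bigl(h^p+h\sum_{j\le n}|e_j|\Bigr),\qquad |e_n|\le|e_0|+h\sum_{j<n}|d_j|.$$

Gronwall's inequality gives $e_n,d_n=O(h^p)$. On each interval $X''-x''=O(h^p)$, and the claim follows. ∎

Energy conservation follows from the theorem of Hairer and Lubich [6]. It concerns symmetric methods of order $p$ for which the roots of $\rho$, apart from the double root $1$, are simple and of modulus one. Suppose that:

- $f=-\nabla U$ with $U$ analytic;
- the starting errors are $O(h^{p+1})$;
- the numerical positions stay in a compact subset of the domain of $U$;
- the velocities, computed by a central difference formula of order $p$, stay bounded.

Then the energy error is $O(h^p)$ for $nh\le h^{-p-2}$. Theorem 1 supplies the hypotheses on the method. The result therefore covers Lennard-Jones systems under these conditions.

### 3.4 Several force evaluations per step

Consider now methods with $s$ force evaluations, explicit or implicit, and any number of stored vectors:

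$$\mathbf Y=\mathbf U\mathbf X_n+h^2\mathbf A f(\mathbf Y),\qquad \mathbf X_{n+1}=\mathbf M\mathbf X_n+h^2\mathbf Bf(\mathbf Y).$$

The matrices are constant, $\mathbf Y$ has $s$ components, and stored velocities and forces are scaled by $h$ and $h^2$. This class includes Runge–Kutta–Nyström, predictor–corrector and hybrid methods. On the oscillator, with $Z=-\theta^2$, the characteristic polynomial is

$$\Phi(\zeta,Z)=\det\begin{pmatrix}\mathbf I-Z\mathbf A&-\mathbf U\\-Z\mathbf B&\zeta\mathbf I-\mathbf M\end{pmatrix}.$$

It has degree at most $s$ in $Z$. We use the following form of the order condition:

$$\Phi(\cdot,0)\text{ has a root of multiplicity exactly two at }1,\qquad \Phi(e^z,z^2)=O(z^{p+2}).\tag{9}$$

It holds when two roots are $e^{\pm z}+O(z^{p+1})$ and the others stay away from $1$.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $\Phi$ be a polynomial of degree at most $s$ in $Z$ that satisfies (9) with $p\ge Cs$. If $\Phi(\zeta,-\theta^2)\neq0$ for $|\zeta|>1$ and $0<\theta<H$, then*

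$$H\le C\,\frac{s^2}{p}\log\frac ps .$$

*Proof.* We first assume that $H\le s$ and that stability also holds at $\theta=H$. We bound an error function from above by the order condition, and from below by the multivaluedness of $\log\zeta$.

*Step 1: the error function.* By Hurwitz's theorem, $\rho=\Phi(\cdot,0)$ has no zero in $|\zeta|>1$. In that region write

$$\Phi(\zeta,Z)=\rho(\zeta)\prod_{i=1}^s\bigl(1-Zu_i(\zeta)\bigr).$$

Stability gives $u_i\notin(-\infty,-H^{-2}]$. So $g_i=\sqrt{1+H^2u_i}$ has positive real part, and

$$\max(1,H^2|u_i|)\le|1+g_i|^2\le6\max(1,H^2|u_i|).\tag{10}$$

The symmetric function $N(\zeta)=\prod_i(1+g_i)^2$ is holomorphic in $|\zeta|>1$. For $\epsilon\ge0$ and $\operatorname{Re}z>-\epsilon$, put

$$E_\epsilon(z)=\frac{\Phi(\zeta,z^2)}{\rho(\zeta)N(\zeta)}=\prod_i\frac{1-z^2u_i}{(1+g_i)^2},\qquad\zeta=e^{z+\epsilon}.$$

By (10), $|E_\epsilon(z)|\le(1+|z|^2/H^2)^s$.

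*Step 2: reflection.* Let $\epsilon>0$. At $z=iy$ with $|y|\le H$, none of the numbers $1+y^2u_i$ lies in $(-\infty,0]$. Hence

$$a_\epsilon(y)=\sum_i\bigl[\operatorname{Arg}(1+y^2u_i)-2\operatorname{Arg}(1+g_i)\bigr]$$

is a continuous argument of $E_\epsilon(iy)\neq0$. It is therefore smooth, and $|a_\epsilon|\le2\pi s$. Put

$$W_\epsilon(z)=\exp\Bigl(\frac i\pi\int_{-H}^H\frac{a_\epsilon(y)\,dy}{z-iy}\Bigr),\qquad\text{so that}\qquad |\log W_\epsilon(z)|\le2s\int_{-H}^H\frac{dy}{|z-iy|}.\tag{11}$$

The argument of $W_\epsilon$ in $\operatorname{Re}z>0$ is the Poisson integral of $a_\epsilon$. So $E_\epsilon/W_\epsilon$ is real on $(-iH,iH)$ and extends by reflection to $\Omega=\mathbb C\setminus\{iy:|y|\ge H\}$.

The function $\eta(z)=z/(H+\sqrt{H^2+z^2})$ maps $\Omega$ conformally onto the unit disc. The product

$$\Theta_\epsilon=\eta^{6s}\Bigl(1+\frac{H^2}{z^2}\Bigr)^{2s}\Bigl(\frac Hz\Bigr)^{2s}\frac{E_\epsilon}{W_\epsilon}$$

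is holomorphic in $\Omega$ and bounded at infinity. It is also bounded near $\pm iH$. Indeed, the endpoint behaviour of a Cauchy integral with smooth density gives $1/W_\epsilon=O(|z\mp iH|^{-2s})$.

On the two slits, (11) gives

$$|W_\epsilon|^{-1}\le\Bigl(\frac{|y|+H}{|y|-H}\Bigr)^{2s},\qquad\text{so}\qquad|\Theta_\epsilon|\le\Bigl(1+\frac H{|y|}\Bigr)^{4s}\Bigl(1+\frac{H^2}{y^2}\Bigr)^s\le32^s.$$

By the maximum principle, $|\Theta_\epsilon|\le32^s$ in $\Omega$.

*Step 3: the upper bound.* By Montel's theorem, along a sequence $\epsilon\to0$ we have $\Theta_\epsilon\to\Theta$ in $\Omega$ and $\log W_\epsilon\to\log W$ in $\operatorname{Re}z>0$. The limit $W$ obeys the bound in (11).

As $z\to0$ along the positive axis, (9) and $|N|\ge1$ give $E_0(z)=O(z^p)$, while (11) gives $1/W(z)=O(z^{-4s})$. Thus $\Theta$ vanishes at $0$ to order at least $p-4s$. The Schwarz lemma yields $|\Theta|\le32^s|\eta|^{p-4s}$.

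For $\operatorname{Re}z>0$ and $|z|\ge\pi H$ we have $|W|\le e^{2s}$ and

$$-\log|\eta|=\operatorname{Re}\operatorname{arsinh}(H/z)\ge\tfrac12\operatorname{Re}(H/z).$$

For such $z$, therefore,

$$\bigl|(H/z)^{2s}E_0(z)\bigr|\le C^s\exp\bigl(-\tfrac12(p-10s)\operatorname{Re}(H/z)\bigr).\tag{12}$$

*Step 4: the lower bound.* The points $z_j=\pi s+\pi i(2j-s)$, $0\le j\le s$, all give the same value $\zeta=e^{z_j}$. For this $\zeta$ put $P(u)=\prod_i(u-u_i)$, and let $\delta=(\pi s)^{-2}$. Then

$$(H/z_j)^{2s}E_0(z_j)=H^{2s}P(z_j^{-2})/N(\zeta).$$

The nodes satisfy $|z_j^{-2}|\le\delta$ and $|z_j^{-2}-z_l^{-2}|\ge\delta|j-l|/s$. Jensen's formula and Lagrange interpolation give

$$\prod_i\max(\delta,|u_i|)\le\max_{|u|=\delta}|P(u)|\le\sum_{l=0}^s\frac{(2s)^s}{l!\,(s-l)!}\max_j|P(z_j^{-2})|\le(4e)^s\max_j|P(z_j^{-2})| .$$

Since $H^2\delta\le1$, (10) gives $|N|\le(6/\delta)^s\prod_i\max(\delta,|u_i|)$. With $\chi=H/s$ we obtain

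$$\max_j\bigl|(H/z_j)^{2s}E_0(z_j)\bigr|\ge\Bigl(\frac{\chi^2}{24e\pi^2}\Bigr)^s.\tag{13}$$

*Step 5: comparison.* Each $z_j$ satisfies $|z_j|\ge\pi H$ and $\operatorname{Re}(H/z_j)\ge\chi/(2\pi)$. Together, (12) and (13) give

$$\Bigl(\frac ps-10\Bigr)\frac{\chi}{4\pi}\le C+2\log\frac1\chi .$$

Either $\chi\le s/p$, or $\log(1/\chi)\le\log(p/s)$. For $p/s$ large, both cases yield $\chi\le C(s/p)\log(p/s)<1/2$.

In general we apply this bound to every $H'<\min(H,s)$. It rules out $H\ge s$ and proves the theorem. ∎

By (7), for fixed $s$ no such method has a stable step per force evaluation that exceeds ours by more than a factor bounded independently of $p$.

## 4 Conclusions

High order at the cost of one force evaluation per step, the aim of [1], can be had together with time reversibility and a stable range $\omega h\sim4(\log p)/p$. Theorem 2 gives the exact optimum among explicit linear multistep methods for every order. Imposing symmetry and restricting to $p+2$ steps lose nothing for even $p$. Theorem 4 shows that the rate $(\log p)/p$ persists for every fixed number of force evaluations.

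The optimality concerns linear stability at constant step, and velocity-dependent forces are not treated. The constants in Section 3.3 depend on the method. Symmetric multistep methods can show nonlinear resonances at special step sizes [5], and we have not examined these for the new formulas or run any simulations. We also do not prove that the dependence on $s$ in Theorem 4 is sharp.
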